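\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Hysteresis and an Exact Power Law in a Chain of Blocks and Springs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze a chain of $N$ blocks pulled at one end, with static friction and a state-dependent sliding friction. Simulations suggested that the onset of stick-slip becomes continuous in a long chain, with a power law at the critical point. We prove that under slow pulling the transition remains hysteretic: stable steady sliding coexists with stick-slip of finite amplitude up to an explicit threshold. For soft springs and a non-diffusing state variable, coexistence holds in a parameter range, and at a pulling velocity, independent of $N$. For large static friction we derive the size exponent $3/2$ from the equations of motion and show that it is not tied to the critical point.
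\end{abstract}

\section{Introduction}
Chains of blocks and springs have served as models of earthquake faults since Burridge and Knopoff \cite{BK}. For a chain pulled at one end, the train model, de Sousa Vieira found power-law slip statistics numerically \cite{SV}. Paczuski and Boettcher conjectured that it shares its exponents with the Oslo rice pile \cite{PB}. Elmer observed a binary hierarchy of slips in an overdamped train, and obtained the exponent $3/2$ exactly for a cellular automaton that approximates it \cite{E1}.

The onset of stick-slip is best understood for one block, where it is often subcritical \cite{E2,BC}. Localized stick-slip has been found numerically in chains of individually bistable oscillators \cite{Pa}, and bistability occurs in a mean-field depinning model with aging \cite{PJ}. Sakaguchi gave the train model a friction law of the Batista--Carlson type, with a viscous coefficient $\beta$ \cite{S}. From simulations of 399 blocks he concluded that a long chain has a continuous transition at $\beta=1$, where the slip sizes follow a power law with exponent near 1.5.

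In this paper we treat Sakaguchi's model analytically. In Section 3 we show that, at slow pulling, stick-slip never ends once it has started if $\beta$ is below
\[
\beta_N=1+\pi\sqrt{2K}/N+O(N^{-2}),
\]
where $K$ is the spring constant. Steady sliding is stable for all $\beta\ge1$, so the two states coexist. This interval shrinks as $N$ grows. In Section 4 we find a second, nonlinear mechanism whose coexistence range does not shrink. In Section 5 we determine the whole sequence of slips for large static friction. The hierarchy is that of Elmer's automaton. What is new is its derivation from Newton's equations at positive pulling velocity, on both sides of $\beta=1$. We know of no earlier proof of a power law for the Newtonian train model.

\section{Slip Velocity and Damping Threshold of a Single Block}
A block with velocity $v=\dot x$ is pulled by the force $f=K(Vt-x)$. While it slides,
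\begin{equation}
\dot v=f-\theta-\beta v,\qquad \dot\theta=\theta(1-\theta-v),
\end{equation}
where $0<\theta\le1$ is the state variable. When $v$ reaches zero the block stops. It is released when $f$ reaches the static friction $F_s$. The equation for $\theta$ holds at rest as well. We assume $K,\beta>0$, $F_s>1$ and $0<V<1$, and we write
\[
g=f-1,\qquad w=1-\theta,\qquad \ell=-\ln\theta .
\]
Then $\dot\ell=v-1+\theta$, and a sliding block satisfies
\begin{equation}\label{debt}
\frac{d}{dt}(v+\ell)=f-1-(\beta-1)v .
\end{equation}

Every release is followed by a velocity of at least
\begin{equation}\label{vstar}
v_*=\frac{F_s-1}{\beta+\sqrt{2K}} .
\end{equation}
To see this, let $\xi$ be the displacement since the release, so that $f\ge F_s-2K\xi$. While $v<v_*$ we have $\dot v>\sqrt{2K}v_*-2K\xi$, and hence $v^2>2\sqrt{2K}v_*\xi-2K\xi^2$. If $v$ stayed below $v_*$, the block would accelerate up to $\xi=v_*/\sqrt{2K}$, where this inequality gives $v>v_*$. The argument uses only $\theta\le1$ and $f\ge F_s-2K\xi$, so it applies to every block of a chain.

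Whether a slip ends depends on its tail. At $V=0$ the linearized equations are $\dot g=-Kv$, $\dot v=g+w-\beta v$, $\dot w=v-w$. A decaying solution proportional to $e^{-\lambda t}$ with $v,w>0$ exists exactly when
\[
\beta=\lambda+\frac K\lambda+\frac1{1-\lambda},\qquad 0<\lambda<1 .
\]
The minimum of the right side is the analogue of critical damping. It is about 18 for $K=10$. The case $N=1$ of Theorem 1 below shows that, for smaller $\beta$, a slowly pulled block that has stopped once keeps stopping.

\section{Hysteresis in a Chain of Blocks and Springs}
In the chain, $f_i=K(x_{i+1}-2x_i+x_{i-1})$ with $x_0=Vt$ and $x_{N+1}=x_N$. Each block obeys the rules above, except that
\begin{equation}
\dot\theta_i=\theta_i(1-\theta_i-v_i)+D(\theta_{i+1}-2\theta_i+\theta_{i-1}),\qquad D\ge0 .
\end{equation}
We impose the no-flux conditions in the form $\theta_0=\theta_1$, $\theta_{N+1}=\theta_N$. A block has $f_i\le1$ when it stops and $f_i=F_s$ when it is released, so these times cannot accumulate. Steady sliding has $v_i=w_i=V$ and $g_i=(\beta-1)V$.

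Define symmetric matrices $A$ and $B$ by
\[
u\cdot Bu=\sum_{i<N}(u_{i+1}-u_i)^2,\qquad u\cdot Au=u\cdot Bu+u_1^2 .
\]
Suppose that the blocks of a set $I$ slide and the others rest. With $A_I$ the principal submatrix on $I$,
\begin{equation}\label{sys}
\begin{gathered}
\dot g_I=-KA_Iv_I+KV(e_1)_I,\qquad \dot v_I=g_I+w_I-\beta v_I,\\
\dot w_i=(1-w_i)(v_i-w_i)-D(Bw)_i .
\end{gathered}
\end{equation}
Put $z=(g_I,v_I,w)$, restricting $w$ to $I$ if $D=0$, and let $|z|$ be the maximum norm. The energy
\begin{equation}\label{energy}
E_I=\tfrac12v_I\cdot v_I+\tfrac1{2K}f_I\cdot A_I^{-1}f_I
\end{equation}
satisfies $\dot E_I=-\sum_I(\theta_iv_i+\beta v_i^2)+O(V\sqrt{E_I})$. This remains true if some blocks of $I$ rest.

For an interval $J$ of blocks, let $\kappa_J$ be the lowest eigenvalue of $A_J$. Its eigenvector is positive. For the whole chain the eigenvalue is $\kappa_N=4\sin^2(\pi/(4N+2))$, and always $\kappa_N\le\kappa_J\le2$. We define
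\begin{equation}
b(\kappa)=\inf_{0<\lambda<1}\left(\lambda+\frac{K\kappa}{\lambda}+\frac1{1-\lambda+D\kappa}\right),\qquad \beta_N=b(\kappa_N).
\end{equation}
The inequality $1/(1+s)\ge1-s$ gives $b\ge1+2\sqrt{2K\kappa}-D\kappa$. The choice $\lambda=\sqrt{K\kappa/2}$ matches this up to $O(\kappa)$, which proves the expansion of $\beta_N$ in the Introduction.

If $D\le16K$, then $b(\kappa)>1$ for every $\kappa>0$. Indeed, the first two terms sum to at least $\frac12\sqrt{D\kappa}$, the last exceeds $1-\frac12\sqrt{D\kappa}$, and the infimum is attained in $(0,1]$.

\begin{theorem}
(a) For $\beta\ge1$, steady sliding is asymptotically stable. It attracts every motion in which no block ever rests.

(b) For $\beta<\beta_N$ there is $V_*>0$ with the following property. If $V<V_*$, every motion in which some block is ever at rest has infinitely many stops and releases, and $\limsup_{t\to\infty}\max_iv_i\ge v_*$. One can choose $V_*$ uniformly for $\beta$ in compact subsets of $(0,\beta_N)$.

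(c) Let $D=0$ and $\beta>\beta_N$, and let $F_s-1$ be sufficiently small. Then for all small $V$ some motion has one release and converges to steady sliding without a stop.
\end{theorem}

Thus the two states coexist for $1\le\beta<\beta_N$, and the velocity gap $v_*$ is independent of $V$ and $N$. For the values $K=10$, $D=5$, $F_s=3$ of ref.~\cite{S}, this interval is nonempty for every $N$. At $N=399$ it contains $[1,1.035]$, on which $v_*>0.36$. Part (c) shows that the threshold cannot be raised in general.

The proof rests on the following lemma. As in the oscillation theory of delay equations \cite{GL}, the idea is that a positive solution requires a real characteristic root.

\begin{lemma}\label{stop}
Let $I$ be nonempty, with $\beta<b(\kappa_J)$ for each maximal interval $J$ of $I$. For $0<\varepsilon\le R$ there are $T,V_0>0$ with the following property. If $V\le V_0$, $\varepsilon\le|z(0)|\le R$ and $\min_i\theta_i(0)\ge\varepsilon$, then the solution of eq.~(\ref{sys}) cannot have $v\ge0$ throughout $[0,T]$. The constants are locally uniform in $\beta$.
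\end{lemma}

\begin{proof}
Otherwise compactness gives a solution with $V=0$, $z(0)\ne0$, $0<\theta_i\le1$, and $v\ge0$ for all $t\ge0$. By eq.~(\ref{energy}) it is bounded and $v$ is square integrable. Since $\dot v$ and $\ddot v$ are bounded, $v\to0$ and $\dot v\to0$. Comparison of $\min_i\theta_i$ with a logistic equation gives $w\to0$. Hence $z\to0$, and $z$ never vanishes by uniqueness.

Choose $t_k\to\infty$ with $|z(t_k)|=\max_{t\ge t_k}|z(t)|$. A subsequence of $z(t_k+\cdot)/|z(t_k)|$ converges to a nonzero bounded solution of the linearized equations with $v,w\ge0$.

The initial values of all bounded linear solutions with $v,w\ge0$ form a closed convex cone. It contains no line, because $v\equiv w\equiv0$ forces $g\equiv0$. It is preserved by the linear flow, and hence by the resolvent at a large positive argument. By the Perron--Frobenius theorem for cones it contains an eigenvector, whose eigenvalue is $-\lambda\le0$:
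\[
\lambda g_I=KA_Iv_I,\qquad(\beta-\lambda)v_I=g_I+w_I,\qquad(1-\lambda+DB)w=v .
\]
Summing the last equation gives $(1-\lambda)\sum w_i=\sum v_i$.

Suppose that $v=0$. If $\lambda\ne1$, then $w=0$ and $g_I=0$. If $\lambda=1$, then $g_I=w_I=0$ and $DBw=0$, so again $w=0$. Therefore $v\neq0$, and it follows that $0<\lambda<1$.

Take a maximal interval $J$ on which $v\ne0$, and extend its positive eigenvector $\psi$ by zero. Then $B\psi\le\kappa_J\psi$ componentwise, so $\psi\cdot v\le(1-\lambda+D\kappa_J)\,\psi\cdot w$. Consequently
\[
\beta=\lambda+\frac{K\kappa_J}{\lambda}+\frac{\psi\cdot w}{\psi\cdot v}\ge b(\kappa_J),
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1]
(a) Let $y,u,\phi$ be the deviations of $x,v,\theta$ from steady sliding, and let $\bar\theta=1-V$. We add Volterra's logarithmic function to the mechanical energy:
\[
H=\tfrac12u\cdot u+\tfrac K2\,y\cdot Ay+\sum_i\bigl(\phi_i-\bar\theta\ln(\theta_i/\bar\theta)\bigr).
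\]
While all blocks slide,
\[
\dot H=-(\beta-1)\sum_i u_i^2-\sum_i(u_i+\phi_i)^2-D\bar\theta\sum_{i<N}\frac{(\theta_{i+1}-\theta_i)^2}{\theta_i\theta_{i+1}} .
\]
On a bounded orbit with $\dot H\equiv0$ we have $\dot\theta=0$, so $u=-\phi$ is constant. Boundedness of $y$ gives $u=\phi=0$, and then $y=0$. LaSalle's principle proves (a).

(b) Suppose that there are only finitely many stops and releases. We first show that no block rests forever. If $j$ is the first block that does, the forces and velocities of blocks $1,\dots,j-1$ eventually obey a damped linear system with bounded forcing, so they are bounded. Since $x_0-x_j\to\infty$, it follows that $x_{j-1}-x_j\to\infty$. But $x_j-x_{j+1}$ does not increase, so $f_j\to\infty$, which is impossible.

Hence there is a last release, at which $|z|\ge F_s-1$, and afterwards all blocks slide. By the same damped linear system, $g$, $v$ and $\ddot v$ are eventually bounded independently of $V$ and of the initial state. The time average of each $v_i$ is then $V$.

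We have $\sum\dot\ell_i\le\sum(v_i-w_i)$ and $\ell_i\ge0$. Therefore $\sum(v_i+w_i)\le3NV$ at arbitrarily late times. At such times $|\dot v_i|=O(\sqrt V)$, because $v_i\ge0$ and $\ddot v_i$ is bounded. Since $g=\dot v-w+\beta v$, we get $|z|=O(\sqrt V)$.

For small $V$, the motion therefore passes through $|z|=\frac12\min(1,F_s-1)$ after the last release. There $\theta_i\ge\frac12$, and Lemma \ref{stop} forces another stop. This contradiction and eq.~(\ref{vstar}) prove (b).

(c) At $V=0$, a mode of $A$ with eigenvalue $\kappa$ has the characteristic polynomial
\[
p_\kappa(s)=(s^2+\beta s+K\kappa)(s+1)-s .
\]
For $\kappa=\kappa_N$ its roots $-\lambda_j$ satisfy $0<\lambda_1<\lambda_2<1<\lambda_3$. For larger $\kappa$ the added term $K(\kappa-\kappa_N)(s+1)$ confines the real roots to $(-\lambda_3,-\lambda_1)$. The sum of the roots is unchanged, so a complex pair has real part below $-(\lambda_1+\lambda_2)/2$. Thus $-\lambda_1$ is simple and dominant, and its velocity component is the positive eigenvector $\psi$ of $A$.

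The linear solution starting from $g=a\psi$, $v=w=0$, with $a>0$, has the velocity transform $a\psi(s+1)/p_{\kappa_N}(s)$. This velocity is positive for $t>0$, since $(s+1)/(s+\lambda_2)=1+(1-\lambda_2)/(s+\lambda_2)$. The solution aligns with the dominant eigenvector.

Choose $a\psi_N=F_s-1$, so that block $N$ is just released, and give the other blocks very small positive velocities. For small $a$ and $V\ll a$, continuous dependence keeps $v>0$ until the deviation from steady sliding enters a narrow cone around the dominant eigenvector. By the spectral gap, this cone is invariant near steady sliding and the deviation decays in it. Inside it $v_i>V$, so no block stops.
\end{proof}

\section{Coexistence in Arbitrarily Long Chains}
Theorem 1 leaves open whether all hysteresis disappears as $N\to\infty$. We now show that in general it does not.

\begin{theorem}
Let $D=0$. There are a neighborhood $\mathcal U$ of $(\beta,F_s)=(3/2,3)$ and $K_*>0$ with the following property. For each $K<K_*$ there is $V_*>0$, independent of $N$, such that for $(\beta,F_s)\in\mathcal U$, $V<V_*$ and every $N\ge2$:

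(a) steady sliding is asymptotically stable;

(b) if block 1 of the steadily sliding chain is stopped once, it sticks and slips forever, while the other blocks never stop.
\end{theorem}

The mechanism is a delayed loss of stability \cite{Sc}. While $v_1>1$, the variable $\theta_1$ becomes exponentially small. It recovers only after $f_1$ has dropped below 1, and the block then stops. To control the other blocks we need a comparison principle that holds despite inertia. Let
\[
\mathcal C=\{(g,v,w):\ 0\le v\le5g,\ 0\le w\le6g\},\qquad \mathbf e=(\beta-1,1,1),
\]
and write $z\preceq z'$ if $z'-z\in\mathcal C$.

\begin{lemma}\label{cone}
Let $5\beta\ge7+50K$, and let $\vartheta_i(t)\ge60K$ be continuous. On an interval of blocks consider
\begin{equation}\label{lin}
\dot g_i=K(v_{i-1}-2v_i+v_{i+1}),\quad \dot v_i=g_i+w_i-\beta v_i,\quad \dot w_i=\vartheta_i(v_i-w_i).
\end{equation}
Suppose that each end is free or has a nonnegative boundary value of $v$. Then the condition that $z_i=(g_i,v_i,w_i)\in\mathcal C$ for all $i$ is preserved in time.
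\end{lemma}

\begin{proof}
We check the four faces, using $\dot g_i\ge-10Kg_i$. On $v_i=0$ we have $\dot v_i\ge0$, and on $w_i=0$ we have $\dot w_i\ge0$. On $v_i=5g_i$ we have $5\dot g_i-\dot v_i\ge(5\beta-7-50K)g_i\ge0$. On $w_i=6g_i$ we have $6\dot g_i-\dot w_i\ge(\vartheta_i-60K)g_i\ge0$.
\end{proof}

Take $\beta\ge1.45$ and $K\le10^{-4}$. The vector $\mathbf e$ lies in the interior of $\mathcal C$ and solves eq.~(\ref{lin}). We call the blocks $i\ge2$ the \emph{tail}, and call the tail \emph{regular} if $0\preceq z_i\preceq0.99\,\mathbf e$ on it. A regular tail has $\theta_i\ge0.01$ and $\dot v_i\ge-\beta v_i$, so none of its blocks stops.

Apply Lemma \ref{cone} with $\vartheta_i=\theta_i$ to $z_i$ and to $0.99\,\mathbf e-z_i$. It shows that regularity persists while block 1 rests. During a slip of block 1, regularity can first fail only through the condition $z_2\preceq0.99\,\mathbf e$.

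\begin{proof}[Proof of Theorem 2]
Part (a) follows from Theorem 1. We prove (b) in four steps.

\emph{Step 1: one slip.} We claim that for suitable $\mathcal U$, $K_*$, $\delta>0$ and $C$ the following holds for all $N$ and $V\le\delta$. Let block 1 be released with $\theta_1\ge\frac12$, a regular tail, and $|z_i|\le\delta$ for $2\le i\le1/\delta$. Then the tail stays regular, $|f_1|\le C$, and block 1 stops within time $3/K$ after moving at least $1/K$. We call such a slip \emph{good}.

If the claim fails, take counterexamples with $K,\delta\to0$ and $(\beta,F_s)\to(3/2,3)$, with $N$ constant or tending to infinity. Put $\tau=Kt$. Follow each motion until block 1 stops, or the tail is about to lose regularity, or $\tau=3$.

Up to this time $df_1/d\tau\le2$. Hence $v_1$ and $f_1$ are uniformly bounded and all $g_i$ are uniformly Lipschitz in $\tau$. By eq.~(\ref{debt}), so is $K(v_1+\ell_1)$. Along a subsequence the final times tend to some $\tau_e$, each $g_i$ converges, and $K(v_1+\ell_1)\to\Lambda(\tau)\ge0$ with $\Lambda(0)=0$.

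Let $U_1=\lim f_1/\beta$, and let $U_i=\lim g_i/(\beta-1)$ for $i\ge2$. For a tail block put $\bar v=g_i/(\beta-1)$. By eq.~(\ref{lin}), the quantity $\max(\frac54|v_i-\bar v|,|w_i-\bar v|)$ decays at a fixed rate in $t$, up to a forcing $O(K)$. Thus $z_i\to U_i\mathbf e$ uniformly in $\tau$.

While $f_1\ge2.9$, the velocity $v_1$ exceeds $1.2$ after a bounded time $t$. So $\Lambda>0$ for small $\tau>0$. As long as $\Lambda>0$ we have $\theta_1\to0$ and $v_1\to U_1$. With primes denoting $d/d\tau$, this gives
\begin{equation}\label{slow}
\tfrac32U_1'=U_2-2U_1,\qquad \tfrac12U_i'=U_{i-1}-2U_i+U_{i+1}\ \ (i\ge2),\qquad \Lambda'=U_1-1,
\end{equation}
with $U_1(0)=2$ and $U_i(0)=0$ for $i\ge2$.

Let $(P,Q)$ solve $\frac32P'=Q-2P$, $\frac12Q'=P-Q$ from $(2,0)$. The sequence $(P,Q,Q,\dots)$ is a supersolution of the equations for $U$ until $Q$ attains its maximum. At that time $P=Q$, and afterwards the constant $\max Q$ is a supersolution. With $\alpha_\pm=(5\pm\sqrt{13})/3$ we obtain
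\[
0\le U_2\le\max Q=\frac4{\alpha_+}\left(\frac{\alpha_-}{\alpha_+}\right)^{\alpha_-/(\alpha_+-\alpha_-)}<0.981 .
\]
Therefore $-2U_1\le\frac32U_1'\le1-2U_1$. In particular $U_1>0$ and $\Lambda\le\frac98-\frac\tau2$.

Block 1 cannot stop near $\tau=0$, where $f_1>1$. These bounds therefore exclude all three ways of ending before $\Lambda$ returns to zero. It does so at some $\tau_h\le\min(\tau_e,9/4)$.

While $U_1$ falls from 2 to 1, $\Lambda$ gains at least
\[
\tfrac32\int_1^2\frac{U-1}{2U}\,dU=\tfrac34(1-\ln2)>0.23 .
\]
While $U_1$ falls from 1 to 0.65, $\Lambda$ loses at most
\[
\tfrac32\int_{0.65}^1\frac{1-U}{2U-1}\,dU=\tfrac34\left(\tfrac12\ln\tfrac{10}3-0.35\right)<0.19 .
\]
Hence $U_1(\tau_h)\le0.65$, that is, $\lim f_1\le0.975$. If $\tau_e>\tau_h$, eq.~(\ref{debt}) would make $\Lambda$ negative. So $\tau_e=\tau_h$.

Since $\tau_h<3$ and $U_2<0.99$, the motions end with a stop of block 1. Also $\int_0^{\tau_h}U_1\,d\tau\ge\frac34(2-0.65)>1$. The slips are thus eventually good, which proves the claim. From now on $K$ is fixed, and all constants are independent of $N$ and $V$.

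\emph{Step 2: a long rest is followed by a good slip.} Let block 1 rest with a regular tail, and fix a large integer $p$. If $N>p$, Lemma \ref{cone} gives
\[
0\preceq z_i\preceq\frac{i-1}{p}\,\mathbf e+\tilde z_i\qquad(2\le i\le p).
\]
Here $\tilde z_i\in\mathcal C$ solves eq.~(\ref{lin}) with zero boundary values and initial value $\mathbf e$. If $N\le p$, we omit the first term and keep the free end.

Let $\kappa,\psi$ be the lowest mode of this interval, and put $X=\sum\psi_i(\tilde g_i-K\kappa\tilde v_i/\beta)$. Then
\[
X\ge\tfrac12\,\psi\cdot\tilde g,\qquad \dot X=-\frac{K\kappa}\beta\,\psi\cdot(\tilde g+\tilde w)\le-\frac{K\kappa}\beta X .
\]
So $\tilde z\to0$ at a rate independent of $N$. A sufficiently long rest therefore makes $z_2,\dots,z_n$ as small as we wish, for any given $n$. It also restores $\theta_1\ge\frac12$, because $\ell_1=O(1/K)$ after a good slip.

\emph{Step 3: the next rest is long too.} Let $\Phi=\sum_{i\le n}(1-\frac{i-1}n)g_i$ if $N>n$, and $\Phi=\sum_ig_i$ otherwise. For a regular tail $g_1\le\Phi$, and summation by parts gives
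\[
\dot\Phi\le K(V+1/n-v_1).
\]
After a sufficiently long rest, $\Phi\le F_s-\frac12$ at the release. If $V\le1/n$, then after the ensuing good slip $\Phi\le F_s-\frac32+2Kt/n$, with $t$ measured from the release. The next release needs $g_1=F_s-1$, and hence $t\ge n/(4K)$.

Since $n$ is arbitrary, for each $T$ there is $h(T)\ge T$ with the following property. For small $V$, a rest of length at least $h(T)$ is followed by a good slip and a rest of length at least $T$.

\emph{Step 4: slips are rare.} Let $y_i$ be the deviation of $x_i$ from steady sliding. On the tail put
\[
r_i=y_i-\ell_i-\ln(1-V),\qquad G_i=\beta y_i+v_i-V-r_i .
\]
Differentiation gives $\dot G_i=K(y_{i-1}-2y_i+y_{i+1})$, $\dot y_i=G_i+r_i-\beta y_i$ and $\dot r_i=w_i-V$. By the mean value theorem $w_i-V=\vartheta_i(y_i-r_i)$, with $\vartheta_i$ between $\theta_i$ and $1-V$. So $(G_i,y_i,r_i)$ also solves eq.~(\ref{lin}), starting from zero.

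Let $Y=\max_{s\le t}|y_1(s)|$. Comparison with $\pm Y\mathbf e$ gives $|y_2|\le Y$ up to time $t$. As long as all slips are good, $K(y_2-2y_1)=g_1-(\beta-1)V$ is bounded by a constant $C'$. Hence $Y\le C'/K$.

Fix an integer $M\ge2C'+2$. If $M$ consecutive good slips take a total time $W$, then $M/K-VW\le2C'/K$. Thus $W\ge1/(KV)$.

\emph{Conclusion.} Put $T_0=0$ and $T_{j+1}=h(T_j)$. By Step 3, a rest of length at least $T_M$ is followed by $M$ good slips. By Step 4, for small $V$ one of the rests between them again lasts at least $T_M$. The argument therefore repeats forever.

During the first rest $z_i\preceq V\mathbf e$ on the tail, so $\dot f_1\le2KV$. For small $V$ this rest lasts at least $T_M$, which starts the induction. Every rest ends, because $\dot f_1\ge KV$.
\end{proof}

\section{Size Distribution of the Slip Events}
An event lasts from a release until all blocks are again at rest. Its size is $S=\sum_i\Delta x_i$. In this section $N\ge2$ and
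\begin{equation}\label{range}
\beta^2/8<K\le\beta^2/7 .
\end{equation}
We put
\[
\nu=\sqrt{2K-\beta^2/4},\qquad q=\frac\beta{2\nu},\qquad \eta=e^{-\pi q},\qquad \mu_k=2^{k-1}(2+\eta)\quad(k\ge1).
\]
Then $q\ge\sqrt7$ and $\nu^2\le K/4$. Let $m$ be the least $k$ with $\mu_k>N$. We assume that $\mu_1,\dots,\mu_{m-1}$ are not integers. For given $\beta$ and $N$ this excludes at most finitely many $K$. It is automatic for $N\le8000$, since $\eta<1/4000$. The \emph{level} of the $j$th event is the largest $k\le m$ such that $2^k$ divides $j$.

\begin{theorem}
Assume in addition that either $D=0$, or $\beta<b(\kappa)$ for all $\kappa\in[\kappa_N,2]$. Given $\varepsilon>0$, take $F_s$ sufficiently large and then $V$ sufficiently small. Start the chain at rest with $\theta_i\ge\frac12$ and all $|f_i|/F_s$ sufficiently small.

Then for all time an event of level $k$ moves exactly the first $n_k$ blocks, where $n_0=1$, $n_k=\lfloor\mu_k\rfloor$ for $0<k<m$, and $n_m=N$. Its size satisfies $|KS/F_s-\sigma_k|<\varepsilon$, where
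\[
\sigma_0=\tfrac12(1+\eta),\qquad \sigma_k=\tfrac13\mu_k^2+O(\mu_k)\ \ (0<k<m),\qquad \tfrac12N^2<\sigma_m\le2N^2,
\]
with an absolute implied constant.
\end{theorem}

A fraction $2^{-k}$ of the events has level at least $k$, and $\sigma_k$ is of order $4^k$. For small $\varepsilon$, the fraction of events with $S\ge s$ therefore lies between two absolute constants times
\begin{equation}
(Ks/F_s)^{-1/2},\qquad 1\le Ks/F_s\le N^2/3 .
\end{equation}
This is the exponent $3/2$, with a cutoff of order $N^2$. For $D\le16K$ the hypothesis allows every $\beta\le1$ and an interval above 1. For $D=0$ it allows every $\beta$.

We first solve the limiting system. Divide $x$ and $f$ by $F_s$, let $F_s\to\infty$, and hold the driver fixed during an event. The threshold is then 1, and sliding blocks obey $\dot v_i=f_i-\beta v_i$. If block 1 is released at $t=0$ and slides alone,
\begin{equation}\label{one}
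v_1=e^{-\beta t/2}\frac{\sin\nu t}{\nu},\quad f_1=e^{-\beta t/2}(\cos\nu t+q\sin\nu t),\quad f_2=f_2(0)+\frac{1-f_1}2 .
\end{equation}
When $f_2(0)=0$, it stops at $t=\pi/\nu$ with $f_1=-\eta$ and $f_2=(1+\eta)/2$. In the following event no block stops prematurely, as the next lemma shows.

\begin{lemma}\label{event}
In the limiting system, start at rest with $f_1=1$, $f_2=(1+\eta)/2$ and $0\le f_i<1$ for $i\ge3$. Then the blocks are released in order and none stops in finite time. For $i\ge2$, the function $e^{\beta t/2}v_i$ increases after the release of block $i$.
\end{lemma}

\begin{proof}
Let $u_i=e^{\beta t/2}v_i$. After the release time $t_i$,
\[
\ddot u_i+\nu^2u_i=K(u_{i-1}+u_{i+1}),\qquad u_i(t_i)=0,\qquad \dot u_i(t_i)=e^{\beta t_i/2}.
\]
By eq.~(\ref{one}), block 2 is released when $f_1=\eta$. With $t_2=\pi/\nu-s$ and $\rho=\beta s/2$, this condition reads
\[
e^{\rho}\bigl(q\sin(\rho/q)-\cos(\rho/q)\bigr)=1 .
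\]
The left side increases with $\rho$. It is below 1 at $\rho=1$ and above 1 at $\rho=2$. Hence $2/\beta<s<4/\beta$.

Put $r_1=u_1-\nu^{-1}\sin\nu t$, regarded as starting at $t_2$, and put $r_i=u_i$ for $i\ge2$. Each $r_i$ starts from zero and satisfies $\ddot r_i+\nu^2r_i=K(u_{i-1}+u_{i+1})$. By Duhamel's formula no block stops up to time $\pi/\nu$. Using $\sin x\ge2x/\pi$, the same formula gives
\begin{align*}
r_1(\pi/\nu)&\ge Ke^{\pi q-2}\int_0^s\frac{\sin\nu a\,\sin\nu(s-a)}{\nu^2}\,da\\
&\ge Ke^{\pi q-2}\,\frac{2s^3}{3\pi^2}\ge\frac{e^{\pi q-2}}{15\beta}\ge\frac2\nu .
\end{align*}
Thus $u_1\ge r_1/2$ for as long as $r_1$ increases. It remains to show that every $r_i$ keeps increasing.

Let $t$ be the first time at which some $\dot r_i$ vanishes after its start, and let $a_0=\pi/(2\nu)$. Duhamel's formula run backward gives $r_i(t-a)\ge r_i(t)\cos\nu a$ for $0\le a\le a_0$. In particular $r_i$ started no later than $t-a_0$.

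Let $j=i-1$ if $i\ge2$, and $j=2$ if $i=1$. Then $r_j$ started no later than $r_i$, and
\[
r_j(t)\ge K\int_0^{a_0}\frac{\sin\nu a}{\nu}\,u_i(t-a)\,da .
\]
At most one of $i,j$ equals 1, so passing between $u$ and $r$ loses at most a factor 2. Hence $u_j(t)\ge Kr_i(t)/(4\nu^2)\ge r_i(t)$. This gives $\ddot r_i(t)\ge(K-\nu^2)r_i(t)>0$, which is impossible at a first zero of $\dot r_i$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
\emph{The limiting sequence.} While exactly the blocks $1,\dots,n<N$ slide, the moment $\sum_{i\le n+1}if_i$ is conserved. Without a further release, $f_1,\dots,f_n$ would tend to zero, and by Lemma \ref{event} the force $f_{n+1}$ increases strictly. So block $n+1$ is released exactly when the moment exceeds $n+1$. Otherwise the whole moment ends up on block $n+1$. This is the rule of Elmer's automaton \cite{E1}. The overshoot $\eta$ removes the exact ties that occur there.

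Let $p_k=\lceil\mu_k\rceil$. We claim that after an even number $j<2^m$ of events, the only nonzero forces are $f_{p_k}=\mu_k/p_k$, for those $k$ at which $j$ has binary digit 1.

The claim holds for $j=0$. The next event moves block 1 only, and after reloading the first two blocks carry the moment $\mu_1$. Suppose that event $j+2$ has level $k$. Then the sites $p_1,\dots,p_{k-1}$ are loaded, and $p_k$ is not. At $p_l$ the accumulated moment doubles from $\mu_l$ to $\mu_{l+1}$. It therefore exceeds $i$ at every site $2\le i<p_k$, and equals $\mu_k<p_k$ at $p_k$. This proves the claim and the values of $n_k$. For $k=m$ all blocks slide and all forces return to zero.

Solving for the displacements in terms of the initial forces gives, for $0<k<m$,
\[
\sigma_k=\tfrac12\sum_{i<p_k}i(p_k-i)f_i=\tfrac12\Bigl(p_k\mu_k-3-2\eta-\sum_{l=1}^{k-1}p_l\mu_l\Bigr)=\tfrac13\mu_k^2+O(\mu_k).
\]
Similarly $\sigma_m=\frac12\sum_i i(2N+1-i)f_i$ lies between $N\mu_m/2$ and $N\mu_m$, and $N<\mu_m\le2N$.

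\emph{One event of the full system.} Let an event begin at rest, with $\theta_i\ge\frac12$ and with $f/F_s$ close to one of the limiting initial configurations. The rescaled equations differ from the limiting ones by $O(1/F_s)$. All limiting releases are transversal and start with acceleration 1. The stop in a one-block event is transversal too. Continuous dependence therefore settles level 0. For an event with $n\ge2$ blocks it applies up to any fixed large time $t_0$ after the last release.

We return to unscaled variables. After $t_0$, the vector $\zeta=(f_i,v_i)_{i\le n}$ obeys a stable linear system, forced by $\theta$ and $V$. The lowest eigenvalue $\kappa$ of these $n$ blocks is at most 1, so $4K\kappa<\beta^2$. The slowest decay rate $\lambda$ is thus real, simple and less than $\beta/2$, and its velocity profile is positive. By Lemma \ref{event} this mode has a positive coefficient in the limiting event. For large $t_0$ and small perturbations it follows that
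\begin{equation}\label{tail}
v_i\ge c_1F_se^{-\lambda t}-C,\qquad |\zeta|\le c_2F_se^{-\lambda t}+C\qquad(t\ge t_0,\ i\le n)
\end{equation}
until the first stop. The positive constants are independent of $F_s$ and $V$.

No block stops before the time $t_1$ defined by $c_1F_se^{-\lambda t_1}=2C$, and $|\zeta(t_1)|=O(C)$. By eq.~(\ref{energy}), the bound $|\zeta|=O(C)$ persists over any given time if $V$ is small enough, even when blocks stop. For large $F_s$ a stopped block is therefore not released again. Block $n+1$ is not released either, because the moment is below $(n+1)F_s$ by a fixed fraction, changes only at rate $KV$, and $|\zeta|/F_s$ is small after $t_0$.

We now show that all $n$ blocks stop within a time independent of $V$.

Suppose first that $\beta<b(\kappa)$ on $[\kappa_N,2]$. For fixed $F_s$, all $\theta_i(t_1)$ are bounded below independently of $V$. So are the $w_i(t_1)$ for $i\le n$, since $v_i\ge C$ on $[t_1-1,t_1]$. These quantities decay at most exponentially afterwards. We can therefore apply Lemma \ref{stop} to the set of blocks that still slide, at most $n$ times, until none is left.

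Suppose instead that $D=0$. By time $t_0$ each of the $n$ blocks has moved at least $cF_s$, for some $c>0$. Hence $\theta_i(t)\le e^{t-cF_s}$ for $t\ge t_0$. For large $F_s$ and small $V$, the forcing is thus arbitrarily small over times $O(\ln F_s)$. We may therefore take $C$ in eq.~(\ref{tail}) as small as we like up to time $t_1$. Then $f_i+v_i\le\frac12$ after $t_1$, and eq.~(\ref{debt}) gives $\frac d{dt}(v_i+\ell_i)\le-\frac12$ while block $i$ slides. Since $v_i+\ell_i\ge0$, every block stops in a bounded time.

In both cases the blocks that moved are left with forces $O(1)$. So the final values of $f/F_s$ and $KS/F_s$ are as close to the limiting ones as we wish.

\emph{Repetition.} Between events $f_1$ is the only force that changes. Reloading takes a time of order $F_s/(KV)$, which restores $\theta_i\ge\frac12$. We choose the tolerances successively backward through the $2^m$ events of one cycle. After the last event all $f_i/F_s$ are $O(1/F_s)$, so the initial hypothesis holds again. The errors do not accumulate, and the cycle repeats forever.
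\end{proof}

\section{Summary and Discussion}
We have shown that lengthening the chain does not remove the subcritical character of the single block. At slow pulling, stable steady sliding and stick-slip of finite amplitude coexist for $1\le\beta<\beta_N$. For $K=10$ the upper end falls from about 18 for one block to about 1.035 for 399 blocks, which may explain why the transition looked continuous. The sustained stick-slip reported in ref.~\cite{S} at $\beta=1$ fits this picture, since steady sliding is stable there in every finite chain. For soft springs and $D=0$, coexistence survives at fixed parameters for all $N$. The exponent $3/2$ follows from the equations of motion below, at and above $\beta=1$, so it does not by itself indicate a critical point.

Several questions remain open. Our bounds $V_*$ come from compactness, and we have not shown that $V=0.001$, used in ref.~\cite{S}, lies below them. Theorem 1 covers the values of $K$, $D$ and $F_s$ used there, but Theorems 2 and 3 concern other ranges. In Theorem 3 the required $F_s$ depends on $N$, and the sequence of events is regular. The exponent in the chaotic regime at $K=10$ remains unproved. Finally, the stick-slip of Theorem 2 is confined to the driven end, so it does not decide whether the rescaled mean length of the chain is continuous at $\beta=1$ as $N\to\infty$.

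\end{document}
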